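\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\maxtwo}{max2}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\Game}{\mathcal{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathbf{Rev}}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\begin{document}
\title{Tight Approximation Thresholds for Revenue Maximization by Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An auctioneer sells a random good in a second-price auction and chooses what to disclose about it, knowing only a prior on the valuations. Emek et al.\ proved that maximizing her revenue is NP-hard with three bidders, and asked how well it can be approximated. We determine the best multiplicative factor in terms of two parameters. First, with $n$ bidders, disclosing nothing is an $(n-1)$-approximation, and for every fixed $n\ge3$ any smaller factor is NP-hard to achieve. Second, if each valuation profile involves at most $d$ goods, then the best factor is $(\frac12+o(1))\ln d$ unless $\mathrm{P}=\mathrm{NP}$. This factor is attained by a scheme that does not look at the prior. Finally, on inputs of length $N$, the factor $O(\log N)$ is achievable, while $(\log N)^{1-\epsilon}$ is not unless NP has quasi-polynomial time algorithms.
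\end{abstract}

\section{Introduction}

A publisher who sells an advertising impression knows more about it than the advertisers do. Describing the impression in detail lets each advertiser bid high on the users he wants, but it may leave him without a competitor. Describing it vaguely restores the competition and lowers the bids. Emek, Feldman, Gamzu, Paes Leme, and Tennenholtz~\cite{Emek} formulated this tradeoff as the \emph{revenue maximization by signaling (RMS)} problem. One of $m$ goods is drawn at random, the auctioneer announces a signal correlated with it, and $n$ bidders compete in a second-price auction. In the Bayesian setting, she commits to her signaling scheme knowing only a distribution over $k$ valuation matrices.

A good scheme can earn much more than the trivial ones, as an example from~\cite{Emek} shows. There are $n$ equally likely goods, and bidder $i$ wants only good $i$. Bidder $n$ has value $n-1$ for his good, and each of the others has value $1$. Full disclosure earns nothing and no disclosure earns $1/n$. If good $n$ is split evenly among $n-1$ signals, each of which also contains one other good, then the revenue is $(n-1)/n$. We show that, in the Bayesian setting, it is NP-hard to secure any fixed part of such a gain.

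\subsection*{Our Results}

The main theorem of~\cite{Emek} states that the Bayesian RMS problem is NP-hard for $n=3$. Approximation algorithms and hardness of approximation were left open there. We settle the multiplicative form of this question for every fixed number of bidders. The scheme that reveals nothing is an $(n-1)$-approximation, and \emph{for every fixed $n\ge3$ and $\epsilon>0$ it is NP-hard to approximate the optimal revenue within $n-1-\epsilon$} (Theorem~\ref{thm:bidders}). For three bidders, the threshold is therefore exactly $2$.

With many bidders, signaling does help. Define the \emph{width} $d\le m$ of an instance as the largest number of goods that have positive value to some bidder in a single valuation matrix. We give a deterministic polynomial-time algorithm with approximation factor $(\frac12+o(1))\ln\min\{d,k\}$ (Theorem~\ref{thm:alg}). In terms of $d$ this is optimal, including the constant: for every $\epsilon>0$ and every large fixed $d$, the factor $(\frac12-\epsilon)\ln d$ is NP-hard to achieve (Theorem~\ref{thm:width}). The factor $(\frac12+o(1))\ln d$ is attained by a single scheme that depends only on $m$ and $d$. It therefore applies to every representation of the prior, including the one with independent entries suggested in~\cite{Emek}.

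In terms of the input length $N$, our bounds do not quite meet. The algorithm gives $O(\log N)$, and Theorem~\ref{thm:length} excludes $(\log N)^{1-\epsilon}$ unless NP has quasi-polynomial time algorithms. We do not prove that a factor of order $\log N$ is NP-hard to achieve.

\subsection*{Related Work}

The closest later result is by Cheng, Cheung, Dughmi, Emamjomeh-Zadeh, Han, and Teng~\cite{Cheng}. For valuations in $[0,1]$, they compute in polynomial time a scheme within any fixed \emph{additive} error of the optimum. This gives no multiplicative guarantee when the revenue is small compared with the largest valuation, and our results show that it cannot be made multiplicative. We know of no earlier constant-factor hardness or logarithmic approximation for this problem.

With known valuations, the problem is solved by linear programming~\cite{Emek,MS}, and its deterministic variant was studied by Ghosh et al.~\cite{Ghosh}. Our upper bounds on the revenue are variants of the benchmarks in these three papers. Hardness of approximation is known when the signals are constrained~\cite{DIR} and when the auction has many slots~\cite{Bacchiocchi}. Badanidiyuru et al.~\cite{BBX} obtain a constant approximation in a different Bayesian model, with binary features and i.i.d.\ bidder types, under distributional assumptions.

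Several of our tools are borrowed. Mixing many scales, so that an uninformed solution suits only a few of them, is the idea behind the logarithmic bounds for unique coverage~\cite{Demaine,GL}. The coloring game of Section~\ref{sec:bidders}, whose solutions use all labels evenly, comes from the work of Feige et al.~\cite{FHKS} on the domatic number. We extract labelings by correlated sampling~\cite{KT,Holenstein,Barak}, and the decoding of influential coordinates in Section~\ref{sec:width} follows~\cite{KKMO,DMR}.

\section{The Model}

\subsection*{Auctions and Signaling Schemes}

A \emph{probabilistic single-item auction (PSA)} has $n\ge2$ bidders, $m$ goods, and $k$ \emph{outcomes}. Good $j$ is drawn with probability $p(j)$. Independently, outcome $\ell$ occurs with probability $q(\ell)$, in which case bidder $i$ has value $V_\ell(i,j)\ge0$ for good $j$. A \emph{signaling scheme} sends signal $\sigma$ with probability $\Sig(\sigma,j)$ when the good is $j$, so $\sum_\sigma\Sig(\sigma,j)=1$ for every $j$. Bidding one's conditional expected value is a dominant strategy~\cite{Emek}. Writing $\Psi_\ell(i,j)=p(j)V_\ell(i,j)$ and $\maxtwo$ for the second largest entry, the revenue is
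\[
\Rev(\Sig)=\sum_{\ell}q(\ell)\sum_\sigma\maxtwo_i\Big\{\sum_j\Sig(\sigma,j)\Psi_\ell(i,j)\Big\}.
\]
We call the innermost sum the \emph{weighted bid} of bidder $i$ under $\sigma$. Any non-negative matrices $\Psi_\ell$ arise from a PSA with uniform $p$, so our reductions specify them directly.

\subsection*{Optimization Problems}

The RMS problem asks for a scheme of maximum revenue, given the PSA explicitly with rational entries. The maximum is denoted by $\OPT$, and $\Sig$ is an \emph{$\alpha$-approximation} if $\Rev(\Sig)\ge\OPT/\alpha$.

Our reductions start from \emph{projection games}. Such a game $\Game$ consists of a distribution over the edges $e=(v,u)$ of a bipartite graph, label sets $A$ for the left vertices and $B$ for the right vertices, and maps $\pi_e:A\to B$. A labeling $L$ satisfies $e$ if $\pi_e(L(v))=L(u)$. The value $\val(\Game)$ is the maximum, over labelings, of the probability that a random edge is satisfied.

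\section{Approximately Optimal Signaling Schemes}\label{sec:alg}

\subsection*{The Two Trivial Schemes}

\begin{observation}\label{obs:nothing}
Revealing nothing is an $(n-1)$-approximation.
\end{observation}
\begin{proof}
Fix $\ell$, and order the bidders so that $b_i=\sum_j\Psi_\ell(i,j)$ is non-increasing. Revealing nothing earns $b_2$. Under any signal of any scheme, the second largest weighted bid is at most the sum of the weighted bids of bidders $2,\dots,n$. Summing over the signals gives $b_2+\dots+b_n\le(n-1)b_2$.
\end{proof}

Next, we compare the optimum with full disclosure. Let $\Phi_\ell=q(\ell)\Psi_\ell$. In outcome $\ell$, give each good $j$ an \emph{owner}, namely a bidder attaining $w_\ell(j)=\max_i\Phi_\ell(i,j)$. Let $a_\ell(i)$ be the sum of $w_\ell(j)$ over the goods owned by $i$. Fix a \emph{leader}, namely a bidder attaining $a_\ell^*=\max_ia_\ell(i)$. Let $J_\ell$ be the set of goods with $w_\ell(j)>0$ that the leader does not own, and set
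\[
R_\ell=\sum_{j\in J_\ell}w_\ell(j),\qquad
U_\ell=\min\Big\{R_\ell,\frac{R_\ell+a_\ell^*}{2}\Big\},\qquad
F_\ell=\sum_j\maxtwo_i\Phi_\ell(i,j).
\]
Write $R,U,F$ for the sums of these quantities over $\ell$. Then $R_\ell\le2U_\ell$, and full disclosure earns $F$.

\begin{observation}\label{obs:bench}
Under any scheme, outcome $\ell$ contributes at most $F_\ell+U_\ell$ to the revenue.
\end{observation}
\begin{proof}
Replace $\Phi_\ell(i,j)$ by $0$ whenever $i$ does not own $j$. This lowers each sum $\sum_j\Sig(\sigma,j)\Phi_\ell(i,j)$ by at most $\sum_j\Sig(\sigma,j)\maxtwo_{i'}\Phi_\ell(i',j)$, so the total loss is at most $F_\ell$. After the change, the sums of bidder $i$ add up over the signals to $a_\ell(i)$. For each signal, the second largest sum is at most half of the total over all bidders, and at most the total over the non-leaders. Hence the remaining contribution is at most $U_\ell$.
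\end{proof}

\subsection*{Heavy-Tailed Signals}

We now design a scheme that competes with $U$. We may assume $R>0$, since otherwise full disclosure is optimal. Let $D$ be either $d$ or $k$, and set
\[
\delta=\frac1{22+\lceil\sqrt{\ln D}\,\rceil},\qquad K=\frac7\delta,\qquad G=\frac m{\delta^3},\qquad M=K+3+\lceil\ln(D/\delta^4)\rceil .
\]
Each good $j$ receives a \emph{window} $[\lo_j,\hi_j]$ with $\lo_j>0$. A good $j\in J_\ell$ is \emph{covered} in outcome $\ell$ if its window contains both $\delta R_\ell/w_\ell(j)$ and $R_\ell/(\delta w_\ell(j))$. Let $C_\ell$ be the sum of $w_\ell(j)$ over the covered goods.

\begin{lemma}\label{lem:windows}
One can compute windows with $\hi_j\le G$ and $\hi_j/\lo_j\le D/\delta^4$ such that $\sum_\ell(R_\ell-C_\ell)\le3\delta R$. For $D=d$, every window can be taken to be $[\delta,d/\delta^2]$, and then $R_\ell-C_\ell\le\delta R_\ell$ for every $\ell$.
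\end{lemma}
\begin{proof}
The window $[\delta,d/\delta^2]$ covers every $j\in J_\ell$ with $w_\ell(j)\ge\delta R_\ell/d$, and $|J_\ell|\le d$.

For $D=k$, let $u_j=\sum_{\ell:j\in J_\ell}w_\ell(j)$, so that $\sum_ju_j=R$. If $u_j\ge\delta R/m$, take the window $[\delta^2R/(ku_j),\,R/(\delta^2u_j)]$, and otherwise take $[1,1]$. Since $w_\ell(j)\le u_j$, a good $j\in J_\ell$ is covered whenever
\[
u_j\ge\delta R/m,\qquad R_\ell\ge\delta R/k,\qquad w_\ell(j)\ge\delta R_\ell u_j/R .
\]
The pairs $(\ell,j)$ that violate any one of these conditions have total weight at most $\delta R$.
\end{proof}

Draw $\gamma_1,\dots,\gamma_m$ independently and uniformly from $\{0,\dots,G-1\}$, and interpret $G/0$ as $\infty$. Let $Y_j=\min\{G/\gamma_j,\hi_j\}$ if $G/\gamma_j>\lo_j$, and $Y_j=0$ otherwise. For $t>0$, the probability that $G/\gamma_j>t$ lies between $\min\{1,1/t\}$ and $1/t+1/G$. Consequently,
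\begin{equation}\label{eq:tail}
\Prob(Y_j>t)\ge1-e^{-1/t}\quad\text{for }\lo_j\le t<\hi_j,
\qquad
\E Y_j\le2+\ln\frac{\hi_j}{\lo_j}\le M-K-1 .
\end{equation}
Our signals will be proportional to the vector $(K+Y_j)_{j\in[m]}$. The heavy tail creates competition among the non-leaders, and the constant $K$ keeps a strong leader in the auction. For $y\in\mathbb{R}_{\ge0}^m$, define
\[
\beta_{\ell,i}(y)=\max\Big\{Ka_\ell(i),\ \max_{j\text{ owned by }i}w_\ell(j)y_j\Big\},\qquad
g_\ell(y)=\maxtwo_i\beta_{\ell,i}(y),\qquad g=\sum_\ell g_\ell ,
\]
where an empty maximum is $0$. Note that $\beta_{\ell,i}(y)\le\sum_j(K+y_j)\Phi_\ell(i,j)$.

\begin{lemma}\label{lem:heavy}
For every $\ell$, we have $\E g_\ell(Y)\ge2U_\ell-2(R_\ell-C_\ell)-4\delta R_\ell$.
\end{lemma}
\begin{proof}
We may assume $R_\ell>0$. For a non-leader $i$, let $c_i$ be the total weight of his covered goods, so that $\sum_ic_i=C_\ell$. The variables $\beta_{\ell,i}(Y)$ are independent, and by~\eqref{eq:tail},
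\begin{equation}\label{eq:fire}
\Prob(\beta_{\ell,i}(Y)>\tau)\ge1-e^{-c_i/\tau}\qquad\text{for }\delta R_\ell\le\tau<R_\ell/\delta .
\end{equation}

Suppose first that $a_\ell^*>\delta R_\ell$. The leader's variable then exceeds $7R_\ell$, so for $\tau<7R_\ell$ it suffices that one other variable exceeds $\tau$. Using $1-e^{-x}\ge x/(1+x)$, we get
\[
\E g_\ell(Y)\ge\int_{\delta R_\ell}^{7R_\ell}(1-e^{-C_\ell/\tau})\,d\tau
\ge\int_0^{7C_\ell}\frac{C_\ell}{C_\ell+\tau}\,d\tau-\delta R_\ell
\ge2C_\ell-\delta R_\ell ,
\]
since $\ln8>2$. The assertion follows from $U_\ell\le R_\ell$.

Suppose now that $a_\ell^*\le\delta R_\ell$, so that every $c_i$ is at most $\delta R_\ell$. Let $\xi$ be the second smallest of independent exponential variables with rates $c_i$ (infinite if fewer than two rates are positive). In the range of~\eqref{eq:fire}, we have $\Prob(g_\ell(Y)>\tau)\ge\Prob(\xi<1/\tau)$. Let $C'=C_\ell-\delta R_\ell$. If $C'>0$, then by memorylessness $\xi$ is stochastically dominated by a sum of two independent exponentials of rate $C'$, and the reciprocal of that sum has mean $C'$. Thus, whatever the sign of $C'$,
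\[
\int_0^\infty\Prob(\xi<1/\tau)\,d\tau=\E[1/\xi]\ge C' .
\]
The range $\tau<\delta R_\ell$ contributes at most $\delta R_\ell$ to this integral. The range $\tau\ge R_\ell/\delta$ contributes at most $\delta R_\ell/2$, because $\Prob(\xi<1/\tau)\le R_\ell^2/(2\tau^2)$ by a union bound over pairs. Hence $\E g_\ell(Y)\ge C_\ell-\frac52\delta R_\ell$, and the assertion follows from $2U_\ell\le(1+\delta)R_\ell$.
\end{proof}

Lemmas~\ref{lem:windows} and~\ref{lem:heavy}, together with $R\le2U$, give $\E g(Y)\ge2(1-10\delta)U$. The next lemma, whose proof is in the appendix, reduces the support of $Y$ to polynomial size.

\begin{lemma}\label{lem:derand}
One can compute in deterministic polynomial time an explicit distribution of a vector $Y'\ge0$ such that $K+\E Y'_j\le M$ for all $j$ and $\E g(Y')\ge2(1-11\delta)U$.
\end{lemma}

Introduce one signal for every $y$ in the support of $Y'$, and set
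\begin{equation}\label{eq:scheme}
\Sig(y,j)=\Prob(Y'=y)\,(K+y_j)/M .
\end{equation}
The remaining probability of each good goes to one additional signal. The revenue is at least $\E g(Y')/M\ge U/(\alpha-1)$, where
\[
\alpha=1+\frac{M}{2(1-11\delta)}=\tfrac12\ln D+O(1+\sqrt{\ln D}).
\]
Finally, disclose the good with probability $1/\alpha$, and use $\Sig$ otherwise. This earns at least $(F+U)/\alpha$, which is at least $\OPT/\alpha$ by Observation~\ref{obs:bench}.

When $D=d$, we may also use $Y$ itself in~\eqref{eq:scheme}. The scheme then depends only on $m$ and $d$, and the estimates above hold for each outcome separately. Its signals are easy to sample. Given $j$, send the additional signal with probability $1-(K+\E Y_j)/M$, and otherwise send a draw of $Y$ in which the law of the $j$th coordinate is reweighted by $K+y_j$. We have proved the following.

\begin{theorem}\label{thm:alg}
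The RMS problem has a deterministic polynomial-time approximation algorithm with factor $\frac12\ln D+O(1+\sqrt{\ln D})$, where $D=\min\{d,k\}$. Moreover, one efficiently samplable scheme, depending only on $m$ and $d$, is a $\big(\frac12\ln d+O(1+\sqrt{\ln d})\big)$-approximation simultaneously for all $p$ and all valuation matrices of width at most $d$.
\end{theorem}

\section{Hardness of Approximation --- The Number of Bidders}\label{sec:bidders}

Our goal in this section is to show that Observation~\ref{obs:nothing} cannot be improved. Fix integers $n\ge3$ and $T\ge2$. Given a graph, we construct a PSA with $n$ bidders that hides copies of the example from the introduction at $T$ different scales.

\subsection*{The Reduction}

Petrank~\cite{Petrank} proved that, for some constant $\gamma>0$, it is NP-hard to distinguish $3$-colorable graphs (\emph{yes-instances}) from graphs in which every $3$-coloring leaves at least a $\gamma$ fraction of the edges monochromatic (\emph{no-instances}). Consider the projection game that picks a uniformly random edge of the graph and a uniformly random endpoint of it. The edge is labeled by one of its six proper colorings, the endpoint is labeled by a color, and the two labels must agree. On a no-instance, this game has value at most $1-\gamma/2$.

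Let $\Game$ be the $r$-fold product of this game, so that $|A|=6^r$ and $|B|=3^r$. By the parallel repetition theorem~\cite{Raz}, $\val(\Game)\le2^{-cr}$ on no-instances, for an absolute constant $c>0$. We take $r=\lceil2T/c\rceil$, so this value is at most $2^{-2T}$. On a yes-instance, fix a proper coloring and permute the three colors separately in each coordinate. This gives $6^r$ labelings, each of which satisfies every edge of $\Game$. Among them, a left vertex receives each of its labels once, and a right vertex receives each of its labels $2^r$ times.

Choose a prime $P$ between $n2^T3^r$ and $2n2^T3^r$, and identify $B$ with a subset of $\mathbb{F}_P$. Let $h=\lfloor P/((n-1)2^T)\rfloor$. For each $t\in[T]$, fix disjoint sets $I_{t,1},\dots,I_{t,n-1}\subseteq\mathbb{F}_P$ of size $2^th$ each, and put $\rho_t=(n-1)2^th/P$. Then $\rho_{t+1}=2\rho_t$ and $2^{-T}\le\rho_t\le1$.

The goods are the pairs $(v,a)$ and $(u,b)$ that consist of a vertex of $\Game$ and one of its labels. An outcome $\ell$ consists of a random edge $e=(v,u)$, a uniform scale $t\in[T]$, and uniform $\theta_0,\theta_1\in\mathbb{F}_P$, all independent. A label $b\in B$ is \emph{assigned} to bidder $i<n$ if $\theta_0+\theta_1b\in I_{t,i}$, and it is \emph{selected} if it is assigned to some bidder. Given $t$, each label is selected with probability $\rho_t$, and the assignments of different labels are pairwise independent. The only non-zero entries of $\Psi_\ell$ are
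\begin{align*}
\Psi_\ell(i,(v,a))&=\frac1{\rho_t|A|}\qquad\text{if $i<n$ and $\pi_e(a)$ is assigned to $i$,}\\
\Psi_\ell(n,(u,b))&=\frac1{\rho_t|B|}\qquad\text{if $b$ is selected.}
\end{align*}
For a graph of size $N_0\ge2$, the construction takes time $(nN_0^T)^{O(1)}$.

On a yes-instance, use one signal for each of the $6^r$ labelings $L$. This signal is sent with probability $1$ on the goods $(v,L(v))$ and with probability $2^{-r}$ on the goods $(u,L(u))$. If $L(u)$ is selected, then bidder $n$ and the bidder to whom $L(u)$ is assigned both have weighted bid $6^{-r}/\rho_t$. Each signal therefore earns at least $6^{-r}$, and $\OPT\ge1$.

\subsection*{The Revenue of a No-Instance}

Consider any scheme $\Sig$. For an edge $e=(v,u)$ and a signal $\sigma$, define vectors $x=x^{e,\sigma}$ and $z=z^{e,\sigma}$, indexed by $B$, by
\[
x_b=\frac{\Sig(\sigma,(u,b))}{|B|},\qquad z_b=\sum_{a\in\pi_e^{-1}(b)}\frac{\Sig(\sigma,(v,a))}{|A|}.
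\]
Writing $\|\cdot\|$ for the $\ell_1$ norm, we have $\sum_\sigma\|x^{e,\sigma}\|=\sum_\sigma\|z^{e,\sigma}\|=1$. The weighted bids are $X_1/\rho_t,\dots,X_n/\rho_t$, where
\[
X_i=\sum_{b\text{ assigned to }i}z_b\quad(i<n),\qquad X_n=\sum_{b\text{ selected}}x_b .
\]
Thus $\Rev(\Sig)=\E_e\sum_\sigma f(x^{e,\sigma},z^{e,\sigma})$, where $f(x,z)=\frac1T\sum_t\rho_t^{-1}\,\E_{\theta_0,\theta_1}\maxtwo_iX_i$. The next lemma says that a signal can do appreciably better than silence only if $x$ and $z$ concentrate on common labels.

\begin{lemma}\label{lem:scales}
For non-negative $x,z$ with $W=\|x\|+\|z\|>0$,
\[
f(x,z)\le\frac{\|z\|}{n-1}+\frac{3\log_2T+3}{T}\,W+2^T\frac{\langle x,z\rangle}{W}.
\]
\end{lemma}
\begin{proof}
Let $w=x+z$. Fix $t$ and write $\rho=\rho_t$. Call a label $b$ \emph{small} if $w_b\le\rho W/T^2$, \emph{large} if $w_b>T\rho W$, and \emph{medium} otherwise. For $i<n$, let $X_i'$ be the part of $X_i$ that comes from small labels. We claim that
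\begin{equation}\label{eq:split}
\maxtwo_iX_i\le\max_{i<n}X_i'
+\sum_{\substack{b\text{ medium}\\\text{selected}}}w_b
+\sum_{\substack{b\text{ large}\\\text{selected}}}\Big(\min\{x_b,z_b\}+\sum_{\substack{b'\ne b\\\text{selected}}}w_{b'}\Big).
\end{equation}
If no large label is selected, this follows from $\maxtwo_iX_i\le\max_{i<n}X_i$. Otherwise, let $b$ be large and selected. It contributes $x_b$ to bidder $n$, $z_b$ to one other bidder, and nothing to the rest. Hence it contributes at most $\min\{x_b,z_b\}$ to one of the two highest bidders, and the parenthesized term for $b$ alone bounds the left-hand side.

We now take expectations of the three terms in~\eqref{eq:split}, divide by $\rho$, and average over $t$.

\emph{Small labels.} We have $\E X_i'\le\rho\|z\|/(n-1)$. By pairwise independence,
\[
\sum_{i<n}\operatorname{Var}X_i'\le\rho\sum_{b\text{ small}}z_b^2\le\rho^2W^2/T^2 .
\]
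Since $\E\max_i|X_i'-\E X_i'|\le(\sum_i\operatorname{Var}X_i')^{1/2}$, the first term contributes at most $\|z\|/(n-1)+W/T$.

\emph{Medium labels.} A label is medium only when $\rho_t$ lies in an interval whose endpoints have ratio $T^3$. This happens for at most $3\log_2T+1$ values of $t$. The second term thus contributes at most $(3\log_2T+1)W/T$.

\emph{Large labels.} There are at most $1/(T\rho)$ large labels, and two given labels are both selected with probability $\rho^2$. So the sums over $b'$ contribute at most $W/T$. A large label has $w_b>2^{1-T}W$, and hence $\min\{x_b,z_b\}\le2x_bz_b/w_b\le2^Tx_bz_b/W$. So the minima contribute at most $2^T\langle x,z\rangle/W$.
\end{proof}

It remains to bound the inner products by the value of the game.

\begin{lemma}\label{lem:round}
Omitting the terms with $x^{e,\sigma}=z^{e,\sigma}=0$, we have
\[
\E_e\sum_\sigma\frac{\langle x^{e,\sigma},z^{e,\sigma}\rangle}{\|x^{e,\sigma}\|+\|z^{e,\sigma}\|}\le2\val(\Game).
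\]
\end{lemma}
\begin{proof}
For a vertex $o$ of $\Game$, let $\lambda_o(\sigma)$ be the average of $\Sig(\sigma,(o,a))$ over its labels $a$. This is a probability distribution over the signals. For $e=(v,u)$, we have $\lambda_u(\sigma)=\|x^{e,\sigma}\|$ and $\lambda_v(\sigma)=\|z^{e,\sigma}\|$. Draw independent standard exponentials $\xi_\sigma$. Each vertex $o$ picks the signal $\sigma$ that minimizes $\xi_\sigma/\lambda_o(\sigma)$, and then independently picks a label $a$ with probability proportional to $\Sig(\sigma,(o,a))$.

Fix $e$, and let $\underline\lambda$ and $\overline\lambda$ be the pointwise minimum and maximum of $\lambda_u$ and $\lambda_v$. Both endpoints pick $\sigma$ if $\xi_\sigma/\underline\lambda(\sigma)<\xi_{\sigma'}/\overline\lambda(\sigma')$ for all $\sigma'\ne\sigma$. This event has probability
\[
\frac{\underline\lambda(\sigma)}{\underline\lambda(\sigma)+\sum_{\sigma'\ne\sigma}\overline\lambda(\sigma')}\ge\frac{\underline\lambda(\sigma)}2 .
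\]
Given that both pick $\sigma$, the edge is satisfied with probability $\langle x^{e,\sigma},z^{e,\sigma}\rangle/(\underline\lambda(\sigma)\overline\lambda(\sigma))$. Therefore, $e$ is satisfied with probability at least $\sum_\sigma\langle x^{e,\sigma},z^{e,\sigma}\rangle/(2\overline\lambda(\sigma))$, where the sum is over the signals with $\underline\lambda(\sigma)>0$. Since $\overline\lambda(\sigma)\le\|x^{e,\sigma}\|+\|z^{e,\sigma}\|$, averaging over $e$ completes the proof.
\end{proof}

Sum Lemma~\ref{lem:scales} over the signals, noting that the quantities $W$ add up to $2$. On a no-instance, Lemma~\ref{lem:round} and the inequality $2^{1-T}\le1/T$ give
\begin{equation}\label{eq:gap}
\OPT\le\frac1{n-1}+\frac{6\log_2T+6}{T}+2^{T+1}\val(\Game)\le\frac1{n-1}+\frac{6\log_2T+7}{T}.
\end{equation}
Recall that $\OPT\ge1$ on a yes-instance. Taking $T$ to be a large constant yields our main theorem.

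\begin{theorem}\label{thm:bidders}
For every fixed $n\ge3$ and $\epsilon\in(0,1)$, it is NP-hard to approximate the optimal revenue of a PSA with $n$ bidders within a factor of $n-1-\epsilon$.
\end{theorem}

Alternatively, take $n=T=\lceil\log_2N_0\rceil^C$ for an integer constant $C\ge2/\epsilon$. The PSA then has length $N$ with $\log N=O(T^{1+1/C})$, which is polylogarithmic in $N_0$. By~\eqref{eq:gap}, the gap is $\Omega(T/\log T)$, and this exceeds $(\log N)^{1-\epsilon}$ for large $N_0$.

\begin{theorem}\label{thm:length}
Unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}})$, for no fixed $\epsilon\in(0,1)$ does the RMS problem have a polynomial-time $(\log N)^{1-\epsilon}$-approximation algorithm, where $N$ is the input length.
\end{theorem}

\section{Hardness of Approximation --- The Width}\label{sec:width}

We now show that the constant $\frac12$ in Theorem~\ref{thm:alg} is best possible. We rely on the $2$-to-$1$ games theorem~\cite{KMS1,DKKMS,KMS2}. It states that for every $\eta_0>0$ there is an $r$ for which it is NP-hard to distinguish $\val(\Game)\ge1-\eta_0$ from $\val(\Game)\le\eta_0$, where $\Game$ is a projection game with $A=[2r]$, $B=[r]$, and every $\pi_e$ two-to-one.

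We also need a bound on noise stability. Let $\Omega$ be a finite set with the uniform measure, and let $g:\Omega^r\to\mathbb{R}$ have Efron--Stein decomposition $g=\sum_{I\subseteq[r]}g_I$. Define $\Inf_b^{\le\Delta}(g)=\sum_{I\ni b,\,|I|\le\Delta}\E g_I^2$. An \emph{$\eta$-noisy copy} $y'$ of $y\in\Omega^r$ is obtained by resampling each coordinate independently with probability $\eta$. For uniform $y$, let $\Stab(g)=\E[g(y)g(y')]$. Both $\Inf_b^{\le\Delta}$ and $\Stab$ are positive semidefinite quadratic forms. If $g$ takes values in $[0,1]$, then $\Inf_b^{\le\Delta}(g)\le\E g$ and $\sum_b\Inf_b^{\le\Delta}(g)\le\Delta$.

\begin{lemma}\label{lem:mis}
For every $\Omega$, $\eta\in(0,1)$, and $\gamma>0$, there are $\Delta$ and $\tau>0$ such that the following holds for all $r$. If $g:\Omega^r\to[0,1]$ has mean $\mu$ and $\Inf_b^{\le\Delta}(g)\le\tau$ for all $b$, then $\Stab(g)\le\mu^{1+\eta/2}+\gamma\mu$.
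\end{lemma}
\begin{proof}
Hypercontractivity~\cite[Chapter~10]{ODonnell} gives $\Stab(g)\le\mu^{1+c}$ for some $c=c(\Omega,\eta)>0$. This suffices when $\mu\le\mu_0=\gamma^{1/c}$. By the Majority is Stablest theorem for finite product spaces~\cite{MOO}, there are $\Delta$ and $\tau$ for which the hypothesis implies $\Stab(g)\le\Gamma(\mu)+\gamma\mu_0$. Here $\Gamma(\mu)$ is the probability that two $(1-\eta)$-correlated standard Gaussians both fall below their $\mu$-quantile. Gaussian hypercontractivity gives $\Gamma(\mu)\le\mu^{2/(2-\eta)}\le\mu^{1+\eta/2}$, which settles the case $\mu>\mu_0$.
\end{proof}

\subsection*{The Reduction}

Fix a small rational $\eta>0$ and a large integer $d$, and set
\[
s_0=\lceil d^\eta\rceil,\qquad s_1=\lfloor d/4\rfloor,\qquad Q=\lceil d/\eta\rceil,\qquad
H=\sum_{s=s_0+1}^{s_1}\frac1{s-1}=(1-\eta-o(1))\ln d .
\]
We take $d$ so large that $4H(\eta s_0)^{-\eta/2}\le\eta/2$. Apply Lemma~\ref{lem:mis} with $\Omega=[Q]^2$ and $\gamma=\eta/(8H)$ to obtain $\Delta\ge1$ and $\tau\in(0,1)$. Let $\Game$ be a $2$-to-$1$ game with $\eta_0=\eta\tau^3/(80\Delta)$.

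The goods are the pairs $(v,x)$, where $v$ is a left vertex and $x\in[Q]^{2r}$. For an edge $e=(v,u)$ and $y\in\Omega^r$, define $y^e\in[Q]^{2r}$ by writing the two components of $y_b$, in order, in the two positions of $\pi_e^{-1}(b)$. Let $\bar y$ be obtained from $y$ by swapping the two components of every $y_b$. A bidder of \emph{type} $(e,y)$ has $\Psi$-value $\frac12$ for each of the goods $(v,y^e)$ and $(v,\bar y^e)$ (value $1$ if they coincide), and $0$ for all others.

A random \emph{block} at a right vertex $u$ is a pair of bidders of types $(e,y)$ and $(e',y')$. Here $e$ and $e'$ are independent random edges conditioned on containing $u$, the string $y$ is uniform and independent of them, and $y'$ is an $\eta$-noisy copy of $y$. To draw an outcome, pick the right endpoint $u$ of a random edge, pick $s\in\{s_0+1,\dots,s_1\}$ with probability proportional to $1/(s(s-1))$, and draw $s$ independent blocks at $u$. Add bidders with zero valuations to reach $2s_1$ bidders. After scaling all valuations by a common constant, the revenue is
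\[
\Rev(\Sig)=\E_u\sum_{s=s_0+1}^{s_1}\frac{\E[\text{revenue from $s$ independent blocks at $u$}]}{s(s-1)} .
\]
The width is at most $4s_1\le d$. All parameters are constants, so the PSA has polynomial size.

Suppose that a labeling $L$ satisfies a $1-\eta_0$ fraction of the edges. On the good $(v,x)$, send the signal $x_{L(v)}\in[Q]$. Let $b=L(u)$. Call a block \emph{good} if both of its edges are satisfied, $y_b'=y_b$, and neither component of $y_b$ appears in coordinate $b$ of the string $y$ of another block. This has probability at least $1-2\eta_0-\eta-4s/Q\ge1-4\eta$. If a good block has $y_b=(c,c')$, then both of its bidders have weighted bid $\frac12$ under each of the signals $c$ and $c'$ (or $1$ if $c=c'$). Different good blocks use disjoint sets of signals, so each of them adds at least $1$ to the revenue. Hence $\OPT\ge(1-4\eta)H$.

\subsection*{The Revenue of a No-Instance}

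Suppose that $\val(\Game)\le\eta_0$, and consider any scheme $\Sig$. Fix $u$, a signal $\sigma$, and a level $t\ge0$. Call a bidder \emph{high} if his weighted bid under $\sigma$ exceeds $t$. For a random block at $u$, let $\theta$ be the probability that at least one bidder is high, and let $\kappa$ be the probability that both are. With $s$ blocks, the probability that the second largest weighted bid exceeds $t$ is at most
\[
\Prob(\mathrm{Bin}(s,\theta)\ge2)+\min\{1,s\kappa\}.
\]
Suppose $\theta>0$, and let $\nu$ be the time of the second success in independent trials with success probability $\theta$. Then
\[
\sum_{s\ge2}\frac{\Prob(\mathrm{Bin}(s,\theta)\ge2)}{s(s-1)}=\E\frac1{\nu-1}=\sum_{j\ge2}\theta^2(1-\theta)^{j-2}=\theta .
\]
The weighted bids of any bidder in a block sum to $1$ over the signals, so $\sum_\sigma\int_0^\infty\theta\,dt\le2$. Using also $\sum_{s>s_0}1/(s(s-1))=1/s_0$, we obtain
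\begin{equation}\label{eq:two}
\Rev(\Sig)\le2+\E_u\sum_\sigma\int_0^\infty\min\{1/s_0,\,H\kappa\}\,dt .
\end{equation}

To bound the integral, let $Z=Z_{\sigma,t}$ be the set of goods $j$ with $\Sig(\sigma,j)>t$. For a non-empty set $Z$, let $\omega(Z)=\sum_\sigma|\{t\ge0:Z_{\sigma,t}=Z\}|$, where $|\cdot|$ is Lebesgue measure. From now on we consider only the sets with $\omega(Z)>0$; the empty set has $\kappa=0$ and contributes nothing. For every good $j$,
\begin{equation}\label{eq:unit}
\sum_{Z\ni j}\omega(Z)=1 .
\end{equation}
Let $Z_v:[Q]^{2r}\to\{0,1\}$ indicate whether $(v,x)\in Z$. Define $g=g_{u,Z}$ by $g(y)=\E_{e=(v,u)}Z_v(y^e)$, with $e$ conditioned on $u$, and let $\mu=\mu_{u,Z}$ be its mean. By~\eqref{eq:unit}, $\sum_Z\omega(Z)\mu_{u,Z}=1$.

A high bidder has one of his two goods in $Z$. Writing $\bar g(y)=g(\bar y)$, which has the same stability as $g$, we get
\[
\kappa\le\Stab(g+\bar g)\le4\Stab(g).
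\]
Call $Z$ \emph{active at $u$} if $\Inf_b^{\le\Delta}(g)>\tau$ for some $b$, and let $\omega_u$ be the total weight of the sets that are active at $u$. If $Z$ is not active at $u$, then the integrand in~\eqref{eq:two} is at most $\eta\mu$. Indeed, if $\mu\ge1/(\eta s_0)$ then $1/s_0\le\eta\mu$, and otherwise Lemma~\ref{lem:mis} gives $H\kappa\le4H(\mu^{\eta/2}+\gamma)\mu\le\eta\mu$. If $Z$ is active, then the integrand is at most $1$. Therefore,
\begin{equation}\label{eq:active}
\Rev(\Sig)\le2+\eta+\E_u\,\omega_u .
\end{equation}

We bound $\E_u\,\omega_u$ by constructing a labeling. Let $\Lambda_v(Z)=\{a:\Inf_a^{\le2\Delta}(Z_v)\ge\tau/4\}$, a set of at most $8\Delta/\tau$ labels. Call $Z$ \emph{active at $v$} if $\Lambda_v(Z)\ne\emptyset$. Since an influence is at most the mean, \eqref{eq:unit} shows that the active sets have total weight at most $1/\tau$ at each $u$ and at most $4/\tau$ at each $v$. Give every $Z$ an independent exponential clock of rate $\omega(Z)$, and let each vertex pick its active set with the earliest clock. A right vertex $u$ that picks $Z$ takes a fixed label $b$ with $\Inf_b^{\le\Delta}(g_{u,Z})>\tau$. A left vertex $v$ takes a uniform label from $\Lambda_v(Z)$. Vertices with no active set are labeled arbitrarily.

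Let $Z$ be active at $u$, with label $b$. By convexity, with probability at least $\tau/2$ over $e=(v,u)$, the function $y\mapsto Z_v(y^e)$ has $\Inf_b^{\le\Delta}\ge\tau/2$. This influence is at most $\sum_{a\in\pi_e^{-1}(b)}\Inf_a^{\le2\Delta}(Z_v)$, because a component of $Z_v$ indexed by $I$ becomes part of the component indexed by $\pi_e(I)$, and $|I|\le2|\pi_e(I)|$. For such an edge, $\Lambda_v(Z)$ thus contains a preimage of $b$. Both endpoints pick $Z$ with probability at least $\tau\omega(Z)/5$, and then the edge is satisfied with probability at least $\tau/(8\Delta)$. For a fixed edge, the events corresponding to different sets $Z$ are disjoint. Hence
\[
\eta_0\ge\val(\Game)\ge\frac{\tau^3}{80\Delta}\,\E_u\,\omega_u .
\]
So $\E_u\,\omega_u\le\eta$, and~\eqref{eq:active} gives $\OPT\le2+2\eta$. The gap is at least $(1-4\eta)H/(2+2\eta)$, where $\eta$ can be arbitrarily small. We arrive at the following theorem.

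\begin{theorem}\label{thm:width}
For every $\epsilon\in(0,\frac12)$ and every sufficiently large fixed $d$, it is NP-hard to approximate the optimal revenue of a PSA of width at most $d$ within a factor of $(\frac12-\epsilon)\ln d$. This holds even if, in every outcome, each bidder values at most two goods.
\end{theorem}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:derand}]
Let $\hat K=K+G$. We always have $0\le Y_j\le\hat K$ and $\beta_{\ell,i}(Y)\le\hat Ka_\ell(i)$. Since $g_\ell$ is at most the largest $\beta_{\ell,i}$ of a non-leader, $0\le g(Y)\le\hat KR$. Take $s=m\hat K^3/\delta$ independent copies $Y^1,\dots,Y^s$ of $Y$, let $\bar Y$ be their average, and define
\[
\Pi=\frac1s\sum_{\sigma=1}^sg(Y^\sigma)-\hat KR\sum_j(\bar Y_j-\E Y_j)^2 .
\]
Since $\operatorname{Var}\bar Y_j\le\hat K^2/s$, we have $\E\Pi\ge\E g(Y)-\delta R\ge2(1-11\delta)U\ge0$.

Fix the $sm$ variables $Y_j^\sigma$ one at a time, each to one of its at most $G$ possible values, without decreasing the conditional expectation of $\Pi$. These conditional expectations can be computed in polynomial time. For the quadratic part this is immediate. For $g_\ell(Y^\sigma)$, the variables $\beta_{\ell,i}(Y^\sigma)$, $i\in[n]$, remain independent and take polynomially many values, so the distribution of their second largest can be computed from their distribution functions.

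The resulting vectors satisfy $\Pi\ge2(1-11\delta)U\ge0$. Hence the average of $g(Y^\sigma)$ is at least $2(1-11\delta)U$. As this average is at most $\hat KR$, we also have $\sum_j(\bar Y_j-\E Y_j)^2\le1$, and so $K+\bar Y_j\le M$ by~\eqref{eq:tail}. Let $Y'$ be $Y^\sigma$ for a uniform $\sigma\in[s]$.
\end{proof}

\end{document}
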